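\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\herdisc}{herdisc}
\DeclareMathOperator{\HerDisc}{HerDisc}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\PiTwo}{\Pi_2^{\mathrm{p}}}
\newcommand{\bits}{\{\pm1\}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\const}[1]{\langle #1\rangle}

\title{On the Complexity of Hereditary Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hereditary discrepancy of a set system is the largest discrepancy of any of its restrictions. Bounding it from above is an NP-hard problem in $\PiTwo$, and its position between these two levels has been open. We show that the problem is $\PiTwo$-complete. It remains so if we only ask for an approximation within a factor $2-\epsilon$, which is the largest factor for which NP-hardness was known. We also show that it is $\PiTwo$-complete to decide whether the hereditary discrepancy is at most $2$.

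The proof puts Promise-SAT behind a universal quantifier. Small fixing assignments turn a good coloring into a short list of solutions to a formula, and the choice of restriction dictates what one of these solutions must contain. As a side result, Promise-SAT shows that the $\ell_\infty$ covering radius of a lattice is NP-hard to approximate within $2-\epsilon$.
\end{abstract}

\tableofcontents

\section{Introduction}

Many questions about rounding, sampling and balancing have the following form. We are given a family of sets, and we want to color their elements red and blue so that every set is split as evenly as possible. The imbalance of the worst set under the best coloring is the \emph{discrepancy} of the family.

Discrepancy is a fragile quantity: giving each element a twin brings it down to zero. Applications therefore usually need the \emph{hereditary discrepancy} of Lov\'asz, Spencer and Vesztergombi \cite{LSV86}, in which an adversary first deletes any elements it likes and we color what is left. This parameter controls the error in rounding fractional solutions of linear systems. It is at most $1$ exactly when the incidence matrix is totally unimodular \cite{GH62}, and that can be tested in polynomial time by Seymour's decomposition theorem \cite{Sey80}.

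The two parameters are very different computationally. Charikar, Newman and Nikolov \cite{CNN11} showed that it is NP-hard to tell discrepancy $0$ from discrepancy $\Omega(\sqrt n)$ for $O(n)$ sets on $n$ elements. Hereditary discrepancy, in contrast, can be approximated within polylogarithmic factors in polynomial time \cite{NT15,MNT20}. The strongest known hardness result is due to Austrin, Guruswami and H\aa stad \cite{AGH17}, who deduced from their work on $(2+\epsilon)$-SAT that approximation within any factor below $2$ is NP-hard.

This leaves the basic classification open. An upper bound on hereditary discrepancy says that \emph{for every} restriction \emph{there is} a good coloring, so the decision problem lies in $\PiTwo$. It has not been known whether it lies in NP (see \cite{NT15}), that is, whether low hereditary discrepancy always has a short proof. Two neighboring problems have been classified. Haviv and Regev \cite{HR12} proved that the $\ell_\infty$ covering radius of a lattice is $\PiTwo$-hard to approximate within $3/2-\epsilon$. Manurangsi \cite{Man21}, answering a question of Li and Nikolov \cite{LN20}, proved the same for linear discrepancy with the factor $9/8-\epsilon$. As far as we know, no hardness beyond NP has been shown for hereditary discrepancy.

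Our approach has a parallel in the work of Austrin, H\aa stad and Martinsson \cite{AHM25} on \emph{Promise-SAT}. There one must satisfy a formula under the promise that some assignment satisfies a stronger condition in every clause. Their hardness results come from showing that every polymorphism has a small \emph{fixing assignment}, which is a setting of a few inputs that determines the output. This notion has its origin in \cite{BG21,GS20}. In these papers a fixing assignment is decoded into a label for an instance of Label Cover. We instead use fixing assignments to bound the number of relevant inputs, and this bound to recover entire solutions of a formula, with enough control over them to carry a universal quantifier through the reduction.

\subsection{Results}

For integers $a<b$, let $\HerDisc(a,b)$ be the problem of distinguishing set systems of hereditary discrepancy at most $a$ from those of hereditary discrepancy at least $b$. Our main result is the following.

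\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there are positive integers $a$, $b$ and $K$ with $b/a\ge 2-\epsilon$ such that $\HerDisc(a,b)$ is $\PiTwo$-complete, even when all sets have size at most $K$.
\end{theorem}

A $\PiTwo$-hard problem cannot be in NP or in coNP unless these two classes coincide. Hence, if $\mathrm{NP}\ne\mathrm{coNP}$, neither upper nor lower bounds on hereditary discrepancy have short certificates in general, even when a factor $2-\epsilon$ may be lost.

A simpler reduction shows that the full complexity appears at the first value not covered by total unimodularity.

\begin{theorem}\label{thm:two}
$\HerDisc(2,3)$ is $\PiTwo$-complete, even when all sets have size at most $4$.
\end{theorem}

Finally, we record a short application of Promise-SAT over larger domains. It raises the factor $3/2$ of \cite{HR12}, but it gives only NP-hardness.

\begin{theorem}\label{thm:crp}
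For every $\epsilon>0$ it is NP-hard to approximate the $\ell_\infty$ covering radius of a lattice within a factor $2-\epsilon$.
\end{theorem}

Table~\ref{tab:summary} compares these statements with earlier work. We do not obtain hardness for any factor above $2$.

\begin{table}[h]
\centering
\caption{Summary of the results.\label{tab:summary}}
\smallskip
\begin{tabular}{lll}
\toprule
Problem & Earlier & This paper\\
\midrule
Is $\herdisc\le1$? & in P \cite{GH62,Sey80} & \\
Is $\herdisc\le2$? & NP-hard & $\PiTwo$-complete\\
$\herdisc$ within $2-\epsilon$ & NP-hard \cite{AGH17} & $\PiTwo$-complete\\
$\ell_\infty$ covering radius & $\PiTwo$-hard within $3/2-\epsilon$ \cite{HR12} & NP-hard within $2-\epsilon$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Overview of Techniques}

The known factor $2$ comes from sets of size $2g+1$. If one coloring gives every set at least $g$ elements of each color, then every restriction has discrepancy at most $g+1$. If every coloring leaves some set monochromatic, then the discrepancy is $2g+1$. The adversary plays no role here, and our task is to give it one without losing the gap.

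We reduce from the problem of deciding $\forall u\,\exists y\ \varphi(u,y)$. The natural plan is to let the restriction set the bits of $u$ one at a time. This works for $g=1$ and gives Theorem~\ref{thm:two}. For $g\ge2$, however, the majority of three bits is a polymorphism. A coloring can then imitate a bad $u$ by combining solutions for three good values whose bitwise majority is $u$.

We first show that this kind of mixing is all that a coloring can do. Fixing assignments bound the number of inputs on which a polymorphism depends; for our predicate this bound goes back to \cite{AGH17}. From it we deduce that any coloring without monochromatic sets is explained by at most $2g-1$ genuine solutions (Lemma~\ref{lem:decode}). The argument is in the spirit of Barto and Kozik \cite{BK22} and does not use the PCP theorem.

To survive the mixing, the adversary presents $u$ as a codeword over a large alphabet. One of the $2g-1$ solutions must then match a constant fraction of that codeword. We require each solution to contain a witness $y$ for \emph{every} codeword that it matches this well, and list decoding makes this an NP condition. Codes and related objects have been used against universal players before, for instance in \cite{CFLS95,Uma99}.

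It remains to let a restriction name a symbol. The difficulty is that the adversary may delete anything at all, and in particular may try to name all symbols at once. Our gadget, built from a Hadamard matrix, lets it enforce any one symbol. By Bessel's inequality, no restriction obliges the coloring to acknowledge more than $g^2$ symbols, however large the alphabet is.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:decode} shows how to pass from colorings to solutions, and Section~\ref{sec:gadget} describes the gadget. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:two} and~\ref{thm:crp} in Section~\ref{sec:further}. Section~\ref{sec:conclusions} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Boolean variables and colors take values in $\bits$, and $\sgn(0)=1$. All reductions are deterministic and run in polynomial time.

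\subsection{Discrepancy}

Let $\HH$ be a family of subsets of a finite ground set $E$. For $X\subseteq E$, a coloring $\chi:X\to\bits$ and $F\subseteq E$, we put $\chi(F)=\sum_{e\in F\cap X}\chi(e)$.

\begin{definition}
The \emph{discrepancy} of the restriction to $X$ and the \emph{hereditary discrepancy} of $\HH$ are
\[
\disc(\HH|_X)=\min_{\chi:X\to\bits}\ \max_{F\in\HH}|\chi(F)|,
\qquad
\herdisc(\HH)=\max_{X\subseteq E}\disc(\HH|_X).
\]
\end{definition}

The condition $\herdisc(\HH)\le a$ is in $\PiTwo$ by definition, so only hardness needs proof. We reduce from the following problem.

\begin{theorem}[\cite{Sto76,Wra76}]\label{thm:qbf}
Given a $3$-CNF formula $\varphi(u,y)$, it is $\PiTwo$-complete to decide whether for every $u$ there is a $y$ that satisfies $\varphi(u,y)$.
\end{theorem}

\subsection{Polymorphisms and Fixing Assignments}

We use a single promise. Among $2g+1$ values, each color is promised to appear at least $g$ times, and the relaxed requirement is that both colors appear.

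\begin{definition}
Let $R$ be a finite set. A function $f:\bits^R\to\bits$ is a \emph{$g$-polymorphism} if $f(h_1),\dots,f(h_{2g+1})$ are not all equal whenever $h_1+\dots+h_{2g+1}\in\bits^R$.
\end{definition}

A function $f$ is \emph{folded} if $f(-h)=-f(h)$ for all $h$. A coordinate $r\in R$ is \emph{relevant} if $f$ takes different values on two inputs that differ only at $r$. If two inputs agree on all relevant coordinates, then $f$ takes the same value on them. A \emph{fixing assignment} on $T\subseteq R$ is an $\alpha\in\bits^T$ such that $f(h)=1$ whenever $h|_T=\alpha$.

\subsection{List-decodable Codes}

The following codes are obtained by concatenating Reed--Solomon codes with Hadamard codes over a fixed finite field.

\begin{theorem}[Guruswami and Sudan \cite{GS00}]\label{thm:code}
For every $\gamma>0$ there are an integer $Q$ and maps $C:\bits^n\to[Q]^N$, one for each $n$, with $N$ polynomial in $n$, such that the following can be done in deterministic polynomial time.
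\begin{enumerate}
\item Given $u$, compute $C(u)$.
\item Given $z\in[Q]^N$, list all $u$ such that $C(u)$ and $z$ agree in at least $\gamma N$ positions.
\end{enumerate}
\end{theorem}

\section{From Colorings to Solutions}\label{sec:decode}

In this section we attach a set system to any $3$-CNF formula and describe its colorings. The integer $g\ge1$ is fixed throughout.

\subsection{Small Fixing Assignments}

The bound in the first lemma is from \cite{AGH17}. We derive it through fixing assignments, using the fact, also central in \cite{AHM25}, that two fixing assignments of a folded function must overlap.

\begin{lemma}\label{lem:fixing}
Every $g$-polymorphism $f$ is folded and has a fixing assignment on every set of $g$ relevant coordinates. Consequently $f$ has at least $1$ and at most $2g-1$ relevant coordinates.
\end{lemma}

\begin{proof}
Taking $g+1$ copies of $h$ and $g$ copies of $-h$ shows that $f(h)\ne f(-h)$. So $f$ is folded, and in particular it has a relevant coordinate.

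Let $T$ be a set of $g$ relevant coordinates. For $r\in T$ choose inputs $h_r$ and $h'_r$ that differ only at $r$, with $f(h_r)=-1$ and $f(h'_r)=1$. Then $f(-h'_r)=-1$. The vector $h_r-h'_r$ equals $2h_r(r)$ at $r$ and is zero elsewhere. Put $\alpha(r)=-h_r(r)$, and let $h$ be any input with $h|_T=\alpha$. The sum
\[
h+\sum_{r\in T}\bigl(h_r+(-h'_r)\bigr)
\]
equals $-h$ on $T$ and $h$ outside $T$, so it lies in $\bits^R$. Of its $2g+1$ summands, all but $h$ are known to have value $-1$ under $f$. Hence $f(h)=1$, and $\alpha$ is a fixing assignment.

If there were $2g$ relevant coordinates, we would have fixing assignments $\alpha$ and $\alpha'$ on disjoint sets. An input $h$ that extends both $\alpha$ and $-\alpha'$ would satisfy $f(h)=f(-h)=1$, which is impossible.
\end{proof}

\subsection{Terms and Proper Colorings}

Let $\Psi$ be a $3$-CNF formula and put $k=3(2g-1)$. A \emph{solution} is a satisfying assignment of $\Psi$. For a set $U$ of variables, $\Sol(U)$ denotes the set of assignments to $U$ that satisfy all clauses whose variables lie in $U$.

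\begin{definition}
A \emph{term} is a pair $(U,h)$ where $|U|\le k$ and $h:\Sol(U)\to\bits$. Its \emph{value} under a solution $s$ is $h(s|_U)$.

A tuple of $2g+1$ terms $(U_j,h_j)$, with repetitions allowed, is \emph{balanced} if $U=\bigcup_jU_j$ has size at most $k$ and
\[
\sum_{j}h_j(r|_{U_j})\in\bits\qquad\text{for all }r\in\Sol(U).
\]
A map $c$ from terms to $\bits$ is \emph{proper} if it is not constant on any balanced tuple.
\end{definition}

We identify a variable $x$ with the term $(\{x\},\,r\mapsto r(x))$. For $\sigma\in\bits$, we write $\const{\sigma}$ for the constant term with $U=\emptyset$ and value $\sigma$.

\begin{lemma}\label{lem:decode}
Let $c$ be proper. Then $c(\const{-1})=-c(\const{1})$, and there is a set $S$ of at most $2g-1$ solutions with the following property. If two terms together involve at most three variables and have different colors under $c$, then they have different values under some $s\in S$.
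\end{lemma}

\begin{proof}
For $|U|\le k$ define $f_U(h)=c(U,h)$. This is a $g$-polymorphism with coordinate set $\Sol(U)$. Let $J(U)\subseteq\Sol(U)$ be its set of relevant coordinates. By Lemma~\ref{lem:fixing}, $f_U$ is folded and $1\le|J(U)|\le2g-1$. The case $U=\emptyset$ gives the first assertion.

Let $W\subseteq U$, and let $\rho:\Sol(U)\to\Sol(W)$ be restriction. The tuple with $g$ copies of $(W,h)$ and $g+1$ copies of $(U,-h\circ\rho)$ is balanced. As $f_U$ is folded, this gives
\begin{equation}\label{eq:minor}
f_W(h)=f_U(h\circ\rho).
\end{equation}
Changing $h$ at $r$ changes $h\circ\rho$ only on $\rho^{-1}(r)$. So if $r$ is relevant for $f_W$, some element of $\rho^{-1}(r)$ is relevant for $f_U$. In other words,
\begin{equation}\label{eq:lift}
J(W)\subseteq\rho(J(U)).
\end{equation}

Next we find a set $U$ at which $J$ stops growing. Start with $U=\emptyset$. As long as some set $W$ of at most three variables has $|J(U\cup W)|>|J(U)|$, replace $U$ by $U\cup W$. This can happen at most $2g-2$ times, so every set considered has size at most $k$. When the process stops, \eqref{eq:lift} shows that restriction is a bijection from $J(U\cup W)$ to $J(U)$ whenever $|W|\le3$. For $r\in J(U)$, let $r_W$ be the unique element of $J(U\cup W)$ that extends $r$.

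Define an assignment $s_r$ to all variables by $s_r(x)=r_{\{x\}}(x)$. Suppose that $x\in W$ and $|W|\le3$. By \eqref{eq:lift}, $r_{\{x\}}$ has an extension in $J(U\cup W)$. That extension also extends $r$, so it is $r_W$. Therefore
\[
s_r|_W=r_W|_W\qquad\text{whenever }|W|\le3.
\]
Taking $W$ to be the variables of a clause shows that $s_r$ is a solution. Put $S=\{s_r:r\in J(U)\}$. Applying \eqref{eq:lift} to $W\subseteq U\cup W$, we see that $J(W)\subseteq\{s|_W:s\in S\}$ whenever $|W|\le3$.

Finally, take two terms of different colors whose variables form a set $W$ of size at most three. By \eqref{eq:minor} we may regard both as functions on $\Sol(W)$ without changing their colors. Since $f_W$ takes different values on them, they differ at a point of $J(W)$, and this point is $s|_W$ for some $s\in S$.
\end{proof}

\subsection{The Base System}

A balanced tuple may repeat a term, whereas a set cannot repeat an element. We handle this with copies, which also let us rescale the system.

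\begin{definition}
For an integer $t\ge1$, the ground set of $\HH(\Psi,g,t)$ consists of $2(2g+1)t$ \emph{copies} of each term. For each balanced tuple, the system contains every set that is a disjoint union $F_1\cup\dots\cup F_{2g+1}$, where $F_j$ consists of $t$ copies of the $j$th term of the tuple. We call these the \emph{base sets}.
\end{definition}

Once its at most $k$ variables are chosen, there are only a constant number of terms and balanced tuples. For fixed $g$ and $t$ the system can therefore be built in polynomial time.

\begin{lemma}\label{lem:base}
The system $\HH(\Psi,g,t)$ has the following properties.
\begin{enumerate}
\item[(a)] Color each copy by the value of its term under a solution $s$. Then $|\chi(F)|\le(g+1)t$ for every base set $F$, on every restriction.
\item[(b)] Let $\chi$ color all copies so that no base set is monochromatic. For each term, let $c$ be a color that $\chi$ gives to at least $(2g+1)t$ of its copies. Then $c$ is proper.
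\end{enumerate}
\end{lemma}

\begin{proof}
In (a), each base set has at most $(g+1)t$ elements of either color. In (b), if $c$ were constant on a balanced tuple, we could choose disjoint sets $F_1,\dots,F_{2g+1}$ among the copies of that color.
\end{proof}

We call a map $c$ as in (b) a \emph{majority coloring} of $\chi$. By negating both $\chi$ and $c$ if necessary, we always arrange that $c(\const{\sigma})=\sigma$ for both $\sigma$.

\section{Naming a Symbol by a Restriction}\label{sec:gadget}

We now build the gadget through which the adversary acts. Let $g$, $Q$ and $w$ be positive integers such that $g$ and $w$ are powers of two and $w\ge\max(g,Q)$. Put $t=w/g$. From the rows of a Hadamard matrix of order $2w$, choose vectors $\psi_1,\dots,\psi_Q\in\bits^{2w}$ that are orthogonal to each other and to the all-ones vector.

\begin{definition}
A \emph{block} consists of $4w$ elements $e(a,\sigma)$, where $a\in[2w]$ and $\sigma\in\bits$. We call $\sigma$ the \emph{sign} of $e(a,\sigma)$. For a symbol $v\in[Q]$ and $\tau\in\bits$, the \emph{test set} is
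\[
T(v,\tau)=\{\,e(a,\tau\psi_v(a)):a\in[2w]\,\}.
\]
For a subset $X$ of the block, $\ell_X(v,\tau)$ is the sum of the signs of the elements of $T(v,\tau)\cap X$.
\end{definition}

Each test set has $w$ elements of each sign, so $|\ell_X(v,\tau)|\le w$. The adversary can drive the two test sets of any one symbol to opposite extremes.

\begin{claim}\label{claim:select}
Let $X_v=\{e(a,\sigma):\psi_v(a)=1,\ \sigma\in\bits\}$. For both $\tau$, the set $T(v,\tau)\cap X_v$ consists of exactly $w$ elements, all of sign $\tau$.
\end{claim}

\begin{proof}
The intersection is $\{e(a,\tau):\psi_v(a)=1\}$, and $\psi_v$ has $w$ entries equal to $1$.
\end{proof}

In the reduction, each test set is paired with a Boolean variable whose job is to offset it. Under $X_v$ the two variables of $v$ must take different values. The next lemma says that no restriction can demand this of many symbols.

\begin{lemma}\label{lem:bessel}
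For every subset $X$ of a block there are values $Y(v,\tau)\in\bits$ such that
\begin{enumerate}
\item[(a)] $Y(v,\tau)\,\ell_X(v,\tau)\le t$ for all $v$ and $\tau$, and
\item[(b)] $Y(v,1)\ne Y(v,-1)$ for at most $g^2$ symbols $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_a$ and $n_a$ be the indicators of $e(a,1)\in X$ and $e(a,-1)\in X$. The index $a$ contributes $p_a$ to $\ell_X(v,\tau)$ if $\tau\psi_v(a)=1$, and it contributes $-n_a$ otherwise. Since $\sum_a\psi_v(a)=0$, we get $\ell_X(v,\tau)=m+\tau d_v$, where
\[
m=\sum_a\frac{p_a-n_a}{2},
\qquad
d_v=\sum_a\psi_v(a)\,\frac{p_a+n_a-1}{2}.
\]
The vector with entries $(p_a+n_a-1)/2$ has squared length at most $w/2$. The $\psi_v$ are orthogonal and have squared length $2w$. Bessel's inequality therefore gives $\sum_vd_v^2\le w^2$, so at most $w^2/t^2=g^2$ symbols have $|d_v|>t$.

For those symbols put $Y(v,\tau)=-\sgn\ell_X(v,\tau)$, which makes the product in (a) non-positive. For every other symbol put $Y(v,1)=Y(v,-1)=-\sgn m$. The product is then at most $-|m|+|d_v|\le t$.
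\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $g\ge4$ be a power of two such that $(2g-1)/(g+1)\ge2-\epsilon$. Take $Q$ and $C$ from Theorem~\ref{thm:code} with $\gamma=1/(8g^4)$. Then choose a power of two $w\ge\max(g,Q)$ and put $t=w/g$. All of these numbers depend only on $\epsilon$.

Given $\varphi(u,y)$ as in Theorem~\ref{thm:qbf}, call $u$ \emph{good} if $\varphi(u,y)$ holds for some $y$, and \emph{bad} otherwise. We construct a system $\HH$ such that
\begin{align*}
\text{every $u$ is good}\quad&\Longrightarrow\quad\herdisc(\HH)\le(g+1)t,\\
\text{some $u$ is bad}\quad&\Longrightarrow\quad\herdisc(\HH)>(2g-1)t.
\end{align*}
Its sets have size at most $3w$, so this proves the theorem.

\subsection{The Formula}

Let $N$ be the length of the codewords $C(u)$. Introduce Boolean variables $Y_{i,\beta}(v,\tau)$ for each position $i\in[N]$, index $\beta\in[4g]$, symbol $v\in[Q]$ and $\tau\in\bits$.

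\begin{definition}
An assignment to the $Y$-variables \emph{marks} $v$ at $(i,\beta)$ if $Y_{i,\beta}(v,1)\ne Y_{i,\beta}(v,-1)$. It marks $v$ at position $i$ if it does so at $(i,\beta)$ for some $\beta$. The assignment is \emph{sparse} if it marks at most $g^2$ symbols at each $(i,\beta)$. It \emph{suggests} $u$ if it marks $C(u)_i$ at position $i$ for at least $N/(2g)$ positions $i$.
\end{definition}

\begin{claim}\label{claim:formula}
In polynomial time we can construct a $3$-CNF formula $\Psi$ on the $Y$-variables and auxiliary variables with the following property. An assignment to the $Y$-variables extends to a solution of $\Psi$ if and only if it is sparse and every $u$ that it suggests is good.
\end{claim}

\begin{proof}
By the Cook--Levin theorem it suffices to give an NP verifier for this condition. The verifier first checks sparsity. At most $4g^3$ symbols are then marked at each position. So it can write down words $z^1,\dots,z^{4g^3}\in[Q]^N$ such that every symbol marked at position $i$ is among $z^1_i,\dots,z^{4g^3}_i$.

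If $u$ is suggested, then $C(u)$ agrees with one of these words in at least $N/(2g\cdot4g^3)=\gamma N$ positions. The verifier list-decodes all the words and keeps those $u$ that are suggested. This produces every suggested $u$ in polynomial time. For each of them the verifier guesses $y$ and checks $\varphi(u,y)$.
\end{proof}

\subsection{The Set System}

Start from $\HH(\Psi,g,t)$, and add a new block for each pair $(i,\beta)\in[N]\times[4g]$. We denote its test sets by $T_{i,\beta}(v,\tau)$. Besides the base sets, $\HH$ has sets of two further kinds.

\begin{description}
\item[Anchor sets.] For each position $i$ and each $\sigma\in\bits$, we include every set that consists of $w$ elements of sign $\sigma$ from the $4g$ blocks at position $i$, together with $w$ copies of the term $\const{-\sigma}$.
\item[Link sets.] For all $i$, $\beta$, $v$ and $\tau$, we include every set that consists of $T_{i,\beta}(v,\tau)$ together with $w$ copies of the term $Y_{i,\beta}(v,\tau)$.
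\end{description}

Each position contributes a constant number of sets, so $\HH$ can be built in polynomial time. Base sets, anchor sets and link sets have sizes $2w+t$, $2w$ and $3w$, respectively.

\subsection{Completeness}

\begin{lemma}
If every $u$ is good, then $\herdisc(\HH)\le(g+1)t$.
\end{lemma}

\begin{proof}
Let $X$ be any subset of the ground set. Apply Lemma~\ref{lem:bessel} to the part of $X$ in each block. This gives a sparse assignment to the $Y$-variables. Since every $u$ is good, the assignment extends to a solution $s$ of $\Psi$. Color each copy in $X$ by the value of its term under $s$, and color each block element in $X$ by its sign.

Base sets satisfy the bound by Lemma~\ref{lem:base}(a). An anchor set has at most $w$ elements of either color in $X$. For a link set $F$, write $\ell$ for the sum of the colors on the part of its test set in $X$, and $Y$ for the value of its variable. If $j\le w$ of its copies lie in $X$, then $\chi(F)=\ell+jY$. By Lemma~\ref{lem:bessel}(a) and $|\ell|\le w$,
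\[
-w\ \le\ Y\ell+j\ \le\ t+w.
\]
The middle expression is $Y\chi(F)$, so $|\chi(F)|\le w+t=(g+1)t$.
\end{proof}

\subsection{Soundness}

\begin{lemma}
If some $u^*$ is bad, then $\herdisc(\HH)>(2g-1)t$.
\end{lemma}

\begin{proof}
Write $v_i=C(u^*)_i$. Let $X$ consist of all copies of all terms and, in every block at position $i$, the subset $X_{v_i}$ from Claim~\ref{claim:select}. Suppose for contradiction that some $\chi:X\to\bits$ satisfies
\begin{equation}\label{eq:small}
|\chi(F)|\le(2g-1)t=2w-t\qquad\text{for all }F\in\HH.
\end{equation}
No base set is monochromatic, so $\chi$ has a proper majority coloring $c$ with $c(\const{\sigma})=\sigma$. Every term has at least $(2g+1)t\ge w$ copies of its majority color.

Fix a position $i$. Call a block element in $X$ \emph{wrong} if its color differs from its sign. Suppose that $w$ elements of sign $\sigma$ at position $i$ were wrong. Together with $w$ copies of $\const{-\sigma}$ of color $-\sigma$, they would form an anchor set with $|\chi(F)|=2w$, contradicting \eqref{eq:small}. So position $i$ has fewer than $2w$ wrong elements in total. One of its $4g$ blocks, say $(i,\beta)$, therefore has fewer than $2w/(4g)=t/2$ wrong elements.

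By Claim~\ref{claim:select}, this block satisfies
\[
\tau\cdot\chi\bigl(T_{i,\beta}(v_i,\tau)\bigr)>w-t\qquad\text{for both }\tau.
\]
If the term $Y_{i,\beta}(v_i,\tau)$ had majority color $\tau$, we could add $w$ of its copies of color $\tau$ and get a link set with $|\chi(F)|>2w-t$. Hence its majority color is $-\tau$. In particular, $c$ gives different colors to $Y_{i,\beta}(v_i,1)$ and $Y_{i,\beta}(v_i,-1)$.

Let $S$ be the set of solutions that Lemma~\ref{lem:decode} provides for $c$. We have shown that for every position $i$, some $s\in S$ marks $v_i$ at position $i$. As $|S|\le2g-1$, a single solution does so for at least $N/(2g)$ positions. This solution suggests $u^*$. By Claim~\ref{claim:formula}, $u^*$ is good, which is a contradiction.
\end{proof}

\section{Two Further Reductions}\label{sec:further}

\subsection{Hereditary Discrepancy Two}

When $g=1$, Lemma~\ref{lem:decode} returns a single solution. No code is then needed, and one element per universal variable is enough.

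\begin{proof}[Proof of Theorem~\ref{thm:two}]
Start from $\HH(\varphi,1,1)$, whose sets have size three. For each universal variable $u_j$, add a new element $r_j$ and all sets of the following forms:
\begin{enumerate}
\item[(i)] $r_j$ and two copies of $\const{-1}$;
\item[(ii)] $r_j$, a copy of $\const{1}$ and a copy of $u_j$;
\item[(iii)] $r_j$, two copies of $\const{-1}$ and a copy of $u_j$.
\end{enumerate}

Suppose that every $u$ is good, and let $X$ be given. Put $u_j=-1$ if $r_j\in X$ and $u_j=1$ otherwise, and extend this to a solution of $\varphi$. Color the copies by their values, and give each $r_j\in X$ the color $1$. Then every set has at most two elements of either color in $X$, with one exception. A set of form (iii) with $r_j\in X$ may have three elements of color $-1$, but then $r_j$ brings its sum to $-2$. So the hereditary discrepancy is at most $2$.

Suppose instead that $u^*$ is bad. Let $X$ consist of all copies and of those $r_j$ with $u^*_j=-1$, and assume that $\chi$ has $|\chi(F)|\le2$ for all sets $F$. Let $c$ be a proper majority coloring of $\chi$ with $c(\const{\sigma})=\sigma$. If $r_j\in X$, then (i) forces $\chi(r_j)=1$, and then (ii) forces $c(u_j)=-1$. If $r_j\notin X$, then (iii) forces $c(u_j)=1$. In both cases the terms $u_j$ and $\const{-u^*_j}$ have different colors. The single solution of Lemma~\ref{lem:decode} must therefore extend $u^*$, a contradiction. So the hereditary discrepancy is at least $3$.
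\end{proof}

\begin{remark}
The set size $4$ is best possible unless the polynomial hierarchy collapses. If all sets have size at most $3$, then $\herdisc(\HH)\le2$ exactly when some coloring leaves no set of size $3$ monochromatic. This is an NP condition.
\end{remark}

\subsection{The Covering Radius}

The $\ell_\infty$ \emph{covering radius} of a lattice $L$ is the largest $\ell_\infty$-distance to $L$ from a point in the linear span of $L$. The lattice need not have full rank in its ambient space.

We use Promise-SAT over the domain $[d]$, where a literal has the form $x\ne j$. Brandts, Wrochna and \v{Z}ivn\'y \cite{BWZ21} showed the following for clauses with $k$ literals and $1\le g<k(d-1)/d$. It is NP-hard to distinguish formulas in which some assignment makes at least $g$ literals of every clause true from unsatisfiable formulas. We take $k=d\ge3$ and $g=d-2$. The reduction resembles that of Chekuri and Khanna \cite{CK04} for vector scheduling, with a parity constraint making the choice of a value unavoidable.

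\begin{proof}[Proof of Theorem~\ref{thm:crp}]
Given such a formula on $n$ variables, index the coordinates of $\mathbb{R}^{nd}$ by pairs $(x,j)$. Let $\Lambda$ be the lattice of integer vectors $z$ such that $\sum_jz_{x,j}$ is even for every variable $x$. Define an injective linear map $A$ as follows. The vector $Ap$ lists the coordinates of $p$ and, for each clause $\bigvee_{i=1}^d(x_i\ne j_i)$, all $2^d$ signed sums $\sum_i\pm p_{x_i,j_i}$. Thus
\[
\|Ap\|_\infty=\max\Bigl(\|p\|_\infty,\ \max_{\text{clauses}}\sum_{i=1}^d|p_{x_i,j_i}|\Bigr).
\]
We output the lattice $L=A\Lambda$, whose span is $A\mathbb{R}^{nd}$.

Suppose that an assignment $\alpha$ makes at most two literals of each clause false, and let $p\in\mathbb{R}^{nd}$. For $j\ne\alpha(x)$, let $z_{x,j}$ be an integer nearest to $p_{x,j}$. Let $z_{x,\alpha(x)}$ be a nearest integer among those of the parity that puts $z$ in $\Lambda$. The error is at most $1$ in the coordinates $(x,\alpha(x))$ and at most $1/2$ elsewhere. Hence $\|A(p-z)\|_\infty\le2+(d-2)/2=(d+2)/2$.

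Suppose instead that the formula is unsatisfiable. Let $p_{x,1}=1$ for all $x$, and let the other coordinates of $p$ be zero. For any $z\in\Lambda$ and any $x$, the integers $(p-z)_{x,j}$ have odd sum. So we can choose $\alpha(x)$ with $|(p-z)_{x,\alpha(x)}|\ge1$. Some clause has all its literals false under $\alpha$, which gives $\|A(p-z)\|_\infty\ge d$.

The ratio $2d/(d+2)$ tends to $2$ as $d$ grows.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusions}

Hereditary discrepancy is complete for the second level of the polynomial hierarchy, and this holds for every approximation factor at which it was known to be hard at all. The main remaining question is whether any factor above $2$ is NP-hard. Our base sets cannot give more, because the adversary can always keep one color class of a set and delete the other.

For the covering radius, approximation within a factor $2$ is in AM \cite{GMR05}, so $\PiTwo$-hardness cannot reach that factor unless the hierarchy collapses. Theorem~\ref{thm:crp} approaches it only for NP-hardness, and we have not closed the gap between $3/2$ and $2$ for $\PiTwo$-hardness. The link sets of Section~\ref{sec:main} rely on a variable whose contribution has a prescribed sign and bounded size under every restriction. We do not know a good substitute when the adversary may choose arbitrary real targets. The same difficulty arises for linear discrepancy.

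Finally, Lemma~\ref{lem:decode} uses the fact that \emph{every} set of $g$ relevant coordinates carries a fixing assignment. The criteria of \cite{AHM25} cover many more promises, but they guarantee only one small fixing assignment per polymorphism. It would be interesting to know whether that is already enough to support a universal quantifier.

\end{document}
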